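# Ultra log-concavity of Gaussian Radon partitions by uncrossing two paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Kalai, Narayanan, Ter-Saakov and White proved that the size of a random part of the Radon partition of $n$ Gaussian points in $\mathbb R^{n-2}$ has an ultra log-concave distribution. We give a short, self-contained proof. It writes the difference of the two sides of the inequality as the integral of a product of nonnegative factors. It also shows that the inequality is always strict.

## 1. Introduction

Let $n\ge 3$, and let $X_1,\dots,X_n$ be independent standard Gaussian vectors in $\mathbb R^{n-2}$. Almost surely they have a unique *Radon partition*, that is, a partition into two parts whose convex hulls meet. Choose one of the two parts by a fair coin. Let $p_k$ be the probability that it has $k$ elements, and put

$$q_k=p_k\Big/\binom nk\qquad(0\le k\le n).$$

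**Theorem.** *For all $n\ge3$ and $1\le k\le n-1$,*

$$q_k^2>q_{k-1}\,q_{k+1}.$$

### Previous work

With $\ge$ in place of $>$, this is the main theorem of Chan, Kalai, Narayanan, Ter-Saakov and White [2, Theorem 1.1]. It settled White's conjecture that $(p_k)$ is unimodal.

Frick, Newman and Pegden [3] and White (see [2]) had shown that $p_k$ is also the probability that exactly $k$ of $n$ independent standard normal variables lie below their sample mean. This equivalence builds on ideas of Baryshnikov and Vitale [1]. Kuchelmeister [7] and Kabluchko and Panzo [4] gave an exact formula for these probabilities. Its integrand is complex-valued, and it does not display the inequality.

To my knowledge, the only previous proof of the inequality is the one in [2]. After the reduction to sample means, it has three stages:

1. It introduces a class of "repulsive–cooperative" Gaussian ensembles and shows that this class is closed under regressing out one variable.
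2. Using a coupling lemma and induction on the number $m$ of variables, it shows that a conditional probability is monotone in each of $2m+1$ parameters [2, Lemmas 3.1 and 3.2].
3. It deduces a conditional positive association theorem, and from that the inequality [2, Theorem 1.4 and Section 4].

### What is new

We replace all three stages by one identity, formula (3) below, which is proved by permuting coordinates in an integral. The proof has no induction, no coupling and no auxiliary class of distributions. It invokes no correlation inequality and no theorem about log-concave functions. It also gives strictness, which is not stated in [2]. We do not need, and do not reprove, the association theorem of [2].

The idea is to read the coefficients of the affine dependence among the $X_i$ as the steps of a random path from $0$ to $0$. Then $q_k^2$ is the weight of a set of pairs of paths that cross an even number of times, and $q_{k-1}q_{k+1}$ is the weight of the corresponding pairs that cross an odd number of times. At each step, crossing weighs no more than not crossing.

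Step 1 below is the known reduction, which we prove for completeness. Switching paths at their crossings is a classical device of Karlin and McGregor [6]. Step 3 is an iterated form of the $2\times2$ Cauchy–Binet formula from the theory of total positivity [5], proved here directly. The link between ultra log-concavity and conditional negative correlation for exchangeable variables, implicit in Step 2, is due to Pemantle [8] and also guides [2]. No result from these sources is assumed.

## 2. Proof of the theorem

Write $\varphi(x)=e^{-x^2/2}$ and $H=\{z\in\mathbb R^n: z_1+\dots+z_n=0\}$.

### Step 1. From points to a random path

Let $G$ be the matrix with columns $X_1,\dots,X_n$, so that $L=H\cap\ker G$ is the space of affine dependences. Almost surely any $n-1$ of the points are affinely independent. Then $L$ is a line, and its nonzero vectors have no zero coordinate.

Two complementary sets of points have intersecting convex hulls exactly when some nonzero vector of $L$ is nonnegative on one set and nonpositive on the other. So the random part is $\{X_i:\lambda_i>0\}$, where $\lambda$ is one of the two unit vectors of $L$, chosen by a fair coin.

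If $U$ is an orthogonal matrix preserving $H$, then $GU^{-1}$ has the same law as $G$, and its line of dependences is $UL$. Hence $\lambda$ is uniform on the unit sphere of $H$. It therefore has the law of $Z/|Z|$, where $Z$ has density proportional to $\prod_j\varphi(z_j)$ on $H$. The coordinates of $Z$ are exchangeable, so each sign pattern with exactly $k$ plus signs has probability $q_k$.

A *path* is a real sequence $s=(s_0,\dots,s_n)$ with $s_0=s_n=0$. We identify the space of paths with $\mathbb R^{n-1}$. Taking partial sums is a linear bijection from $H$ onto this space. Thus the partial sums of $Z$ form a random path with density

$$c\prod_{j=1}^n\varphi(s_j-s_{j-1}) \tag{1}$$

for some constant $c>0$. *Each pattern of $k$ up-steps and $n-k$ down-steps has probability $q_k$.*

### Step 2. Two paths

Fix $1\le k\le n-1$. We force steps $2,\dots,k$ to go up and steps $k+1,\dots,n-1$ to go down, and we leave the first and last steps free. The restriction of (1) to such paths is

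$$
w(s)=c\prod_{j=1}^n f_j(s_j-s_{j-1}),
\qquad
f_j=\begin{cases}
\varphi, & j=1\text{ or }j=n,\\
\varphi\,\mathbf 1_{(0,\infty)}, & 2\le j\le k,\\
\varphi\,\mathbf 1_{(-\infty,0)}, & k<j\le n-1.
\end{cases}
$$

There are $k-1$ forced up-steps. The first step goes up when $s_1>0$, and the last step goes up when $s_{n-1}<0$. So the integrals of $w$ over the four resulting regions are

$$
\begin{array}{c|cc}
 & s_{n-1}>0 & s_{n-1}<0\\ \hline
s_1>0 & q_k & q_{k+1}\\
s_1<0 & q_{k-1} & q_k
\end{array}
$$

Let $\Omega$ be the set of pairs of paths $(s,t)$ with $s_1>0>t_1$ and $s_{n-1}t_{n-1}<0$. We discard the null set on which $s_j=t_j$ for some $1\le j\le n-1$. Say that the pair *crosses* at step $j\in\{2,\dots,n-1\}$ if $s_{j-1}-t_{j-1}$ and $s_j-t_j$ have opposite signs. Let $J(s,t)$ be the set of these steps.

The path $s$ starts above $t$. Hence $|J(s,t)|$ is even when $s_{n-1}>0>t_{n-1}$, and odd when $s_{n-1}<0<t_{n-1}$. The table now gives

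$$q_k^2-q_{k-1}q_{k+1}=\int_\Omega(-1)^{|J(s,t)|}\,w(s)\,w(t)\,ds\,dt. \tag{2}$$

### Step 3. Uncross them

Put $u_j=\max(s_j,t_j)$ and $v_j=\min(s_j,t_j)$. The pair of paths $(u,v)$ lies in

$$R=\{(u,v):\ u_1>0>v_1,\ \ u_{n-1}>0>v_{n-1},\ \ u_j>v_j\text{ for }1\le j\le n-1\}.$$

Fix any $J\subseteq\{2,\dots,n-1\}$, and consider the pairs in $\Omega$ with crossing set $J$. On these pairs, the map $(s,t)\mapsto(u,v)$ exchanges $s_j$ and $t_j$ exactly when $|J\cap\{2,\dots,j\}|$ is odd. It is thus a fixed permutation of coordinates, so it preserves volume. It maps these pairs bijectively onto $R$, and the same exchanges give its inverse.

At step $j$, the two paths together contribute to $w(s)w(t)$ the factor

$$
\begin{aligned}
A_j&=f_j(u_j-u_{j-1})\,f_j(v_j-v_{j-1}) &&\text{if } j\notin J,\\
B_j&=f_j(u_j-v_{j-1})\,f_j(v_j-u_{j-1}) &&\text{if } j\in J.
\end{aligned}
$$

So the pairs with crossing set $J$ contribute $c^2\int_R\prod_{j\notin J}A_j\prod_{j\in J}(-B_j)$ to (2), where $j$ runs over $1,\dots,n$. Summing over all $J\subseteq\{2,\dots,n-1\}$ gives

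$$\boxed{\;q_k^2-q_{k-1}q_{k+1}=c^2\int_R A_1A_n\prod_{j=2}^{n-1}(A_j-B_j)\,du\,dv.\;} \tag{3}$$

### Step 4. Every factor is nonnegative

Let $(u,v)\in R$ and $2\le j\le n-1$. If $B_j=0$, then $A_j-B_j\ge0$.

Otherwise $v_j-u_{j-1}$ and $u_j-v_{j-1}$ both lie in the half-line on which $f_j=\varphi$. The numbers $u_j-u_{j-1}$ and $v_j-v_{j-1}$ lie between these two, so they belong to the same half-line. Expanding the four squares gives

$$B_j=A_j\,e^{-(u_j-v_j)(u_{j-1}-v_{j-1})}<A_j.$$

Thus the integrand in (3) is nonnegative, and $q_k^2\ge q_{k-1}q_{k+1}$.

The same two cases show that the integrand is positive wherever all the $A_j$ are positive. This is an open subset of $R$. It is nonempty, since it contains the pair given by $u_j=n-|j-k|$ and $v_j=-n-|j-k|$ for $1\le j\le n-1$. Hence the inequality is strict. $\blacksquare$

## 3. Unimodality

White's conjecture [2, Corollary 1.2] follows in a strict form.

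**Corollary.** *For every $n\ge3$,*

$$p_0<p_1<\dots<p_{\lfloor n/2\rfloor}=p_{\lceil n/2\rceil}>\dots>p_{n-1}>p_n.$$

*Proof.* The fair coin gives $q_k=q_{n-k}$. By the theorem, $q_k>0$ for $1\le k\le n-1$, and the ratios $r_k=q_{k-1}/q_k$ are strictly increasing in this range. We have $r_1=0$. For $2\le k\le n/2$ we have $r_k<r_{n+1-k}=1/r_k$, so $r_k<1$. Thus $q_k$, and with it $p_k=\binom nk q_k$, increases strictly for $0\le k\le n/2$. Symmetry gives the rest. $\blacksquare$

## References

[1] Y. M. Baryshnikov and R. A. Vitale, *Regular simplices and Gaussian samples*, Discrete Comput. Geom. **11** (1994), 141–147.

[2] S. H. Chan, G. Kalai, B. Narayanan, N. Ter-Saakov and M. White, *Unimodality for Radon partitions of random vectors*, arXiv:2507.01353 (2025).

[3] F. Frick, A. Newman and W. Pegden, *Youden's demon is Sylvester's problem*, arXiv:2407.02589 (2024).

[4] Z. Kabluchko and H. Panzo, *A refinement of the Sylvester problem: Probabilities of combinatorial types*, arXiv:2501.16166 (2025).

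[5] S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.

[6] S. Karlin and J. McGregor, *Coincidence probabilities*, Pacific J. Math. **9** (1959), 1141–1164.

[7] F. Kuchelmeister, *On the probability of linear separability through intrinsic volumes*, arXiv:2404.12889 (2024).

[8] R. Pemantle, *Towards a theory of negative dependence*, J. Math. Phys. **41** (2000), 1371–1390.
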